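\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\newtheorem{cori}[thmi]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\calX}{\mathcal X}
\newcommand{\calC}{\mathcal C}
\newcommand{\calN}{\mathcal N}
\newcommand{\calU}{\mathcal U}
\newcommand{\go}{\mathfrak o}
\newcommand{\gate}{\mathfrak g}
\newcommand{\med}{\mathfrak m}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Mod}{\mathcal{MCG}}
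\newcommand{\Teich}{\mathrm{Teich}}

\begin{document}

\title[Sharp characterizations of sublinear Morseness]{Sharp characterizations of sublinear Morseness in mapping class groups and Teichm\"uller spaces via product regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sublinearly Morse rays in a hierarchically hyperbolic space make definite progress in its top-level hyperbolic space. Durham--Zalloum quantified this up to a power of the sublinear function $\kappa$, proved a converse for median rays, and constructed a continuous injection of the $\kappa$-Morse boundary into the boundary of the top-level space.

In this article, we remove both the power and the median hypothesis: an arbitrary quasi-geodesic ray is $\kappa$-Morse if and only if it has a $\kappa$-persistent shadow. We also compute the image of the injection. For mapping class groups we determine the topology of the $\kappa$-Morse boundary, and find that the inverse of the injection is nowhere continuous.

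As applications, we answer two questions of Durham--Zalloum. Whether a Teichm\"uller ray is $\kappa$-Morse depends only on its ending lamination, and all $\kappa$-Morse Teichm\"uller rays are uniquely ergodic exactly when $\liminf_{t\to\infty}\kappa(t)/\log t=0$.
\end{abstract}

\maketitle

\section{Introduction}

Qing--Rafi--Tiozzo \cite{QR,QRT} associate to each proper geodesic metric space $\calX$ and each sublinear function $\kappa$ a metrizable, quasi-isometry invariant boundary $\partial_\kappa\calX$. Its points are classes of \emph{$\kappa$-Morse} rays, which behave like rays in a hyperbolic space up to an error of size $\kappa(t)$ at time $t$. When $\calX$ is a \emph{hierarchically hyperbolic space} (HHS), such as a mapping class group or a Teichm\"uller space, one would like to read this boundary off the projection $\pi_S:\calX\to\calC(S)$ to the top-level hyperbolic space. The image of a path under $\pi_S$ is its \emph{shadow}. A ray $q$ has a \emph{$\kappa$-persistent shadow} if, for some $C$,
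\begin{equation}\label{eq:persistent}
t-s\le C\kappa(t)\bigl(1+d_S(q(s),q(t))\bigr)\qquad\text{for all }0\le s\le t.
\end{equation}

For a proper HHS with unbounded products, the main theorem of Durham--Zalloum \cite[Theorem A]{DZ} provides a continuous equivariant injection $i_\kappa:\partial_\kappa\calX\to\partial\calC(S)$. It also says that a $\kappa$-Morse ray has a $\kappa^p$-persistent shadow, where $p$ is the complexity of $\calX$, and that a \emph{median} ray with a $\kappa$-persistent shadow is $\kappa$-Morse. These two implications are not converse to each other, and the first is empty for $\kappa(t)=\sqrt t$ as soon as $p\ge2$.

In this article, we close this gap, and then describe $\partial_\kappa\calX$ in terms of $\partial\calC(S)$. The quantity which makes this possible is the distance travelled in a product region. For a domain $U\ne S$, let $P_U\approx F_U\times E_U$ be its standard product region, and let $D_U(x,y)$ be the distance between the gates of $x$ and $y$ in $F_U$. In the mapping class group, $D_U$ is distance in the marking graph of the subsurface $U$, whereas $d_U$ is distance in its curve graph. We say that a ray $q$ starting at the basepoint $\go$ has \emph{$\kappa$-bounded excursions} if, for some $C$,
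\begin{equation}\label{eq:excursions}
D_U(\go,q(t))\le C\kappa(t)\qquad\text{for all }U\ne S\text{ and }t\ge0.
\end{equation}
The quantity $D_U(\go,\lambda)$ also makes sense for $\lambda\in\partial\calC(S)$, and each such $\lambda$ is the limit of the shadow of a uniform median ray $h_\lambda$ starting at $\go$; see Subsection \ref{subsec:image}. Our main result is as follows.

\begin{thmi}\label{thm:main}
Let $\calX$ be a proper HHS with unbounded products and let $\kappa$ be any sublinear function.
\begin{enumerate}
\item For every quasi-geodesic ray $q$, the following are equivalent:
\begin{enumerate}
\item $q$ is $\kappa$-Morse;
\item $q$ has a $\kappa$-persistent shadow;
\item $q$ has $\kappa$-bounded excursions.
\end{enumerate}
\item A point $\lambda\in\partial\calC(S)$ lies in the image of $i_\kappa$ if and only if
\[
\sup_{U\ne S}\ \frac{D_U(\go,\lambda)}{\kappa(d(\go,P_U))}<\infty .
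\]
\item Let $\xi_n,\xi\in\partial_\kappa\calX$ have images $\lambda_n,\lambda$ under $i_\kappa$. Then $\xi_n\to\xi$ provided that
\begin{equation}\label{eq:criterion}
\lambda_n\to\lambda\qquad\text{and}\qquad\lim_{t\to\infty}\ \inf_n\ \frac{d_S(\go,h_{\lambda_n}(t))}{\log t}=\infty .
\end{equation}
For the mapping class group of a surface of complexity at least two, $\xi_n\to\xi$ if and only if \eqref{eq:criterion} holds.
\end{enumerate}
\end{thmi}

The \emph{complexity} of a surface of genus $g$ with $n$ punctures is $3g-3+n$. All surfaces in this paper are connected, orientable, of finite type, and of complexity at least two.

By \cite{DZ}, the conditions in item (1) are also equivalent to $q$ being $\kappa$-contracting. For $\kappa=1$, item (1) is the characterization of Morse rays due to Abbott--Behrstock--Durham \cite{ABD}. Characterizations with no loss in $\kappa$ were known for geodesics in CAT(0) cube complexes and CAT(0) spaces \cite{MQZ,Ves}, in terms of hyperplanes and curtains rather than of a fixed hyperbolic space.

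\subsection{The topology of the sublinearly Morse boundary}

Since $\partial_\kappa\calX$ is metrizable, item (3) determines its topology when $\calX$ is a mapping class group $\Mod(S)$. In particular, it shows that the continuous injection of \cite{DZ} cannot be promoted to an embedding.

\begin{cori}\label{cor:not embedding}
For every surface $S$ and every sublinear function $\kappa$, the inverse of $i_\kappa:\partial_\kappa\Mod(S)\to\partial\calC(S)$ is discontinuous at every point of the image.
\end{cori}

So the topology pulled back from $\partial\calC(S)$, which was studied by Abbott--Incerti-Medici \cite{AIM}, is strictly coarser than that of \cite{QRT}. For $\kappa=1$ the latter is the Cashen--Mackay topology \cite{CM}, by He \cite{He}. The closest precedent for Corollary \ref{cor:not embedding} is Incerti-Medici's theorem \cite{IM} that the Cashen--Mackay and visual topologies differ on the Morse boundary of the Croke--Kleiner group.

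\subsection{Teichm\"uller geodesics with a common ending lamination}

Teichm\"uller geodesics need not be median. It was shown in \cite{DZ} that those with a $\kappa$-persistent shadow are $\kappa^{p+1}$-Morse, when this function is sublinear. Theorem \ref{thm:main} says that they are $\kappa$-Morse. This lets us answer the last question of \cite[Subsection 1.7]{DZ} affirmatively.

\begin{thmi}\label{thm:same lamination}
Let $\gamma,\gamma'$ be Teichm\"uller geodesic rays whose shadows converge to the same point of $\partial\calC(S)$. Then $\sup_t d_S(\gamma(t),\gamma'(t))<\infty$. Consequently, for every sublinear function $\kappa$, the ray $\gamma$ is $\kappa$-Morse if and only if $\gamma'$ is.
\end{thmi}

\subsection{The threshold for unique ergodicity}

By Klarreich \cite{Kla}, points of $\partial\calC(S)$ are ending laminations. Durham--Zalloum \cite[Subsection 1.7]{DZ} asked for which $\kappa$ the laminations coming from $\partial_\kappa\Teich(S)$ are all uniquely ergodic. Durham--Wu--Zhu \cite{DWZ} showed that this fails for a power of the logarithm, on the surface of genus two and its covers. We give the complete answer.

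\begin{thmi}\label{thm:UE}
For every surface $S$ and every sublinear function $\kappa$, the image of $i_\kappa:\partial_\kappa\Teich(S)\to\partial\calC(S)$ consists of uniquely ergodic laminations if and only if
\[
\liminf_{t\to\infty}\frac{\kappa(t)}{\log t}=0 .
\]
\end{thmi}

Sufficiency combines Theorem \ref{thm:main} with a criterion of Smith \cite{Smi}, which extends work of Cheung--Eskin \cite{CE} and Trevi\~no \cite{Tre}. For necessity, we build a $\log$-Morse ray with a non-uniquely ergodic lamination on every surface. The construction follows the iterated Dehn twist method of Leininger--Lenzhen--Rafi \cite{LLR} and Brock--Leininger--Modami--Rafi \cite{BLMR}. Their twisting parameters grow exponentially, while ours are balanced so that polynomial growth is enough.

\subsection{Outline of paper and proof sketches}

Section \ref{sec:prelim} collects the results that we quote. We do not use cubical models.

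Section \ref{sec:segments} proves the main estimate, Theorem \ref{thm:segments}: for a quasi-geodesic segment, the size $k$ of the largest excursion is comparable to the time $p$ needed per unit of progress in $\calC(S)$. To see that $k\prec p$, we first show that the segment crosses its largest excursion in time about $k$. While the shadow is $r$-far from the corresponding product region, the gate to that region moves at speed at most about $1/r$. The shadow is $r$-close for time at most about $pr$. Hence $k\prec pr+k/r$, and a large constant $r$ gives the estimate.

Section \ref{sec:char} deduces item (1) of Theorem \ref{thm:main}, and Section \ref{sec:injection} proves items (2) and (3). The logarithm in \eqref{eq:criterion} appears because a quasi-geodesic which diverges linearly from the hull of $h_\lambda$ makes at most logarithmic progress towards $\lambda$. In the mapping class group, every logarithmic rate is achieved by a quasi-geodesic which spirals through a chain of product regions. Section \ref{sec:Teich} proves Theorems \ref{thm:same lamination} and \ref{thm:UE}.

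\section{Preliminaries}\label{sec:prelim}

In this section, we fix conventions and state the facts about sublinear Morseness and HHSes on which the proofs rely.

\subsection{Notations and assumptions}

Throughout, $(\calX,d)$ is a proper geodesic metric space with basepoint $\go$, and $\|x\|=d(\go,x)$. We write $A\prec B$ if $A\le CB+C$, and $A\asymp B$ if $A\prec B\prec A$. Unless we say otherwise, $C$ is \emph{uniform}, meaning that it depends only on $\calX$ and its HHS structure. Subscripts, as in $\prec_L$, indicate further dependence. The value of $C$ may change from line to line.

An \emph{$L$-quasi-geodesic}, where $L\ge1$, is a continuous $(L,L)$-quasi-isometric embedding of an interval. Rays start at $\go$. A quasi-geodesic ray $\beta$ is a \emph{coarse limit} of paths $\beta_n$ if there is a constant $C$ such that, for every $T$, we have $d(\beta_n(t),\beta(t))\le C$ on $[0,T]$ for all large $n$. A sequence of $L$-quasi-geodesics starting at $\go$, whose domains exhaust $[0,\infty)$, has a subsequence with a coarse limit: make the values at integer times converge, and join the limits by geodesics. This limit is Lipschitz, and all its constants depend only on $L$.

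\subsection{Sublinear Morseness}

As in \cite{QRT,DZ}, a \emph{sublinear function} is a concave nondecreasing function $\kappa:[0,\infty)\to[1,\infty)$ with $\kappa(t)/t\to0$. It is subadditive, and $\kappa(at)\le a\kappa(t)$ for $a\ge1$. Put
\[
\calN_\kappa(Z,m)=\{x: d(x,Z)\le m\kappa(\|x\|)\}.
\]
For a ray $\beta$, let $\beta_r$ be its first point of norm $r$, and let $\beta|_r$ be the initial segment ending there.

\begin{definition}[\cite{QRT}]\label{def:Morse}
A quasi-geodesic ray $q$ is \emph{$\kappa$-Morse} if there is a function $m_q(A,B)\ge\max\{A,B\}$ with the following property. For every sublinear $\kappa'$ and every $r>0$ there is $R$ such that each $(A,B)$-quasi-geodesic ray $\beta$ with $m_q(A,B)\le r/(2\kappa(r))$ and $d(\beta_R,q)\le\kappa'(R)$ satisfies $\beta|_r\subset\calN_\kappa(q,m_q(A,B))$.

It is \emph{weakly $\kappa$-Morse} if for every $L$ there is $m$ such that all $L$-quasi-geodesics with endpoints on $q$ lie in $\calN_\kappa(q,m)$.
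\end{definition}

We use the following facts from \cite[Sections 3 and 4]{QRT}; see also \cite[Subsection 2.2]{DZ}. A $\kappa$-Morse ray $q$ is weakly $\kappa$-Morse. The quasi-geodesic rays contained in some $\calN_\kappa(q,m)$ are again $\kappa$-Morse, and they form the class of $q$ in $\partial_\kappa\calX$. Every class contains a geodesic ray. A neighborhood basis at $\xi\in\partial_\kappa\calX$ is given by the sets $\calU(q,r)$ with $q\in\xi$ and $r>0$. Here $\eta\in\calU(q,r)$ if every $(A,B)$-quasi-geodesic ray $\beta\in\eta$ with $m_q(A,B)\le r/(2\kappa(r))$ satisfies $\beta|_r\subset\calN_\kappa(q,m_q(A,B))$.

We also need a surgery lemma.

\begin{lemma}[{\cite[Lemma 2.5]{QR}}]\label{lem:surgery}
Let $z$ be a point of an $L$-quasi-geodesic segment $\gamma$ which is nearest to $x$. A geodesic from $x$ to $z$, followed by the part of $\gamma$ from $z$ to either endpoint, is a $3L$-quasi-geodesic.
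\end{lemma}

\subsection{Hierarchically hyperbolic spaces}

From now on $(\calX,\mathfrak S)$ is an HHS in the sense of \cite{BHS}. The set of domains $\mathfrak S$ has a partial order $\sqsubseteq$, with greatest element $S$ and chains of bounded length. Two incomparable domains are either orthogonal ($\perp$) or transverse ($\pitchfork$). There are projections $\pi_U:\calX\to\calC(U)$, and points $\rho^U_V\in\calC(V)$ whenever $U\sqsubset V$ (proper nesting) or $U\pitchfork V$. We write $d_U$ for distance in $\calC(U)$, omitting $\pi_U$ from the notation, and $[x,y]_U$ for any geodesic from $\pi_U(x)$ to $\pi_U(y)$. Gromov products $(x\mid y)$ are taken in $\calC(S)\cup\partial\calC(S)$ and based at $\pi_S(\go)$.

We say that $z$ is \emph{$\theta$-between} $x$ and $y$ if $d_U(x,z)+d_U(z,y)\le d_U(x,y)+\theta$ for all $U$. Up to changing $\theta$, this says that $\pi_U(z)$ is close to $[x,y]_U$ for all $U$. An \emph{$L$-median path} is an $L$-quasi-geodesic $h$ such that $h(t)$ is $L$-between $h(s)$ and $h(u)$ whenever $s\le t\le u$. Up to constants, these are the median paths of \cite{DZ} and the hierarchy paths of \cite{BHS}.

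There is a constant $E\ge1$ for which the following hold. The first three items come from the axioms. The others are Theorem 4.5, Lemma 2.5, Theorems 4.4 and 7.3, and Construction 5.10 of \cite{BHS}.
\begin{enumerate}
\item[(H1)] Each $\calC(U)$ is $E$-hyperbolic, and $\pi_U$ is $(E,E)$-coarsely Lipschitz and $E$-coarsely onto.
\item[(H2)] (Consistency) If $U\pitchfork V$, then $\min\{d_U(x,\rho^V_U),d_V(x,\rho^U_V)\}\le E$ for all $x$. If $V\sqsubseteq U\ne S$, then $d_S(\rho^V_S,\rho^U_S)\le E$.
\item[(H3)] (Bounded geodesic image) If $U\sqsubset V$ and $d_U(x,y)>E$, then $\rho^U_V$ is within $E$ of $[x,y]_V$.
\item[(H4)] (Distance formula) For every large enough threshold $\theta$, we have $d(x,y)\asymp_\theta\sum d_U(x,y)$, the sum being over those $U$ with $d_U(x,y)\ge\theta$.
\item[(H5)] (Passing up) For each $K$ there is $N$ such that, if $U_1,\dots,U_N\sqsubseteq W$ are distinct and $d_{U_i}(x,y)>E$ for all $i$, then there are $i$ and $W'$ with $U_i\sqsubset W'\sqsubseteq W$ and $d_{W'}(x,y)>K$.
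\item[(H6)] Any two points are joined by an $E$-median path. Any three points have a \emph{median} $\med(x,y,z)$, which is $E$-between any two of them.
\item[(H7)] (Product regions) For $U\ne S$ there is a map $\Phi_U:\calX\times\calX\to\calX$ such that $\pi_V\Phi_U(x,y)$ is within $E$ of $\pi_V(x)$ if $V\sqsubseteq U$, of $\pi_V(y)$ if $V\perp U$, and of $\rho^U_V$ otherwise.
\end{enumerate}
The product region $P_U$ is the image of $\Phi_U$. Its factors $F_U$ and $E_U$ are represented by the slices $\Phi_U(\calX,y)$ and $\Phi_U(x,\calX)$. We assume that $\calX$ has \emph{unbounded products} \cite{ABD,DZ}, and use only this consequence:
\begin{enumerate}
\item[(H8)] If $U\ne S$ and $\diam\calC(U)>E$, then $\Phi_U(x,\calX)$ is unbounded for every $x$.
\end{enumerate}
The standard structures on $\Mod(S)$ \cite{MM1,MM2,BHS} and on $\Teich(S)$ with the Teichm\"uller metric \cite{Raf,Dur} satisfy (H8), because every proper connected subsurface is orthogonal to an annulus.

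The part of \cite{DZ} that we take as input is the construction of $i_\kappa$.

\begin{theorem}[{\cite[Section 6]{DZ}}]\label{thm:DZ}
Each $\xi\in\partial_\kappa\calX$ contains a median ray, and the shadows of all median rays in $\xi$ converge to the same point $i_\kappa(\xi)\in\partial\calC(S)$. The map $i_\kappa$ is injective, continuous and equivariant.
\end{theorem}

We end this section with two standard observations.

\begin{lemma}\label{lem:compare}
Let $\theta\ge0$.
\begin{enumerate}
\item If $d_U(a,b)\le d_U(x,y)+\theta$ for all $U$, then $d(a,b)\prec_\theta d(x,y)$. In particular, this conclusion holds if $a$ and $b$ are $\theta$-between $x$ and $y$.
\item If $a$ is $\theta$-between $x$ and $y$, then $a$ lies on an $L$-quasi-geodesic from $x$ to $y$, where $L=L(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $\theta'\ge2\theta$, each term $d_U(a,b)\ge\theta'$ is at most twice the corresponding term $d_U(x,y)\ge\theta'-\theta$. So (1) follows from (H4). For (2), concatenate median paths from $x$ to $a$ and from $a$ to $y$. If $u$ is on the first and $v$ is on the second, then $a$ is $(\theta+2E)$-between $u$ and $v$, so $d(u,a)+d(a,v)\prec_\theta d(u,v)$ by (1).
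\end{proof}

\begin{lemma}\label{lem:level}
For each $\theta$ there is $K$ such that, if $a$ is $\theta$-between $\go$ and $y$, and $(y\mid z)\ge d_S(\go,a)+K$, then $\|a\|\prec_\theta\|z\|$.
\end{lemma}

\begin{proof}
The geodesics $[\go,a]_S$ and $[y,z]_S$ are at least $K$ apart. If $K>2E$, then (H3) gives $d_U(\go,a)\le E$ or $d_U(y,z)\le E$ for each $U\ne S$. In both cases $d_U(\go,a)\le d_U(\go,z)+\theta+E$. Also $d_S(\go,a)\le(y\mid z)\le d_S(\go,z)$. Now apply Lemma \ref{lem:compare}(1).
\end{proof}

\section{Excursions and gates along segments}\label{sec:segments}

In this section, we compare the excursions of a finite quasi-geodesic with the speed of its shadow. Neither $\kappa$ nor (H8) plays a role yet.

\subsection{Excursions}

For $U\ne S$, define a pseudometric $D_U$ on $\calX$, and the size of the largest excursion between two points, by
\[
D_U(x,y)=d\bigl(\Phi_U(x,\go),\Phi_U(y,\go)\bigr),\qquad \ex(x,y)=1+\sup_{U\ne S}D_U(x,y).
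\]
Empty suprema are $0$, and we put $D_S=d$. Fix $\theta_0>4E$ such that $\theta_0-2E$ is large enough for (H4). Call $V$ \emph{relevant} for $(x,y)$ if $d_V(x,y)\ge\theta_0$. By (H7), and (H4) with the thresholds $\theta_0\pm2E$,
\begin{equation}\label{eq:DU}
D_U(x,y)\asymp\sum_{V\sqsubseteq U\text{ relevant}}d_V(x,y)\qquad\text{for all }U\in\mathfrak S.
\end{equation}

The passing-up argument in the next lemma is used in \cite{QRT,DZ} to bound distances by powers of subsurface projections. We stop it after one step, so that no power appears.

\begin{lemma}\label{lem:excursions}
Let $x,y\in\calX$, let $a,b$ be $\theta$-between them, and let $U\ne S$.
\begin{enumerate}
\item $D_U(x,y)\prec d(x,y)$ and $D_U(a,b)\prec_\theta D_U(x,y)$.
\item If $\rho^U_S$ is more than $2E$ from $[x,y]_S$, then $D_U(x,y)\prec1$.
\item $\ex(x,y)\prec\max\{D_V(x,y):V\ne S\text{ is relevant for }(x,y)\}$.
\item $d(a,b)\prec_\theta\ex(x,y)\,(1+d_S(a,b))$.
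\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from (H7) and Lemma \ref{lem:compare}(1). In the situation of (2), no $V\sqsubseteq U$ is relevant, by (H2) and (H3), so \eqref{eq:DU} applies.

Suppose that $W\in\mathfrak S$ and $d_W(x,y)\le K$. Among the relevant domains properly nested in $W$, consider the $\sqsubseteq$-maximal ones. By (H5), applied with $\max\{K,\theta_0\}$, their number is bounded in terms of $K$. Grouping the terms of \eqref{eq:DU} under these domains gives
\begin{equation}\label{eq:pass}
D_W(x,y)\prec_K\max\{D_V(x,y):V\sqsubset W\text{ relevant}\}.
\end{equation}
Applying this to each non-relevant $W\ne S$ proves (3).

For (4), the shadow of an $E$-median path from $a$ to $b$ passes uniformly close to every point of $[a,b]_S$. So the path contains points $a=z_0,\dots,z_n=b$ with $n\le1+d_S(a,b)$ and $d_S(z_i,z_{i+1})\prec1$. By \eqref{eq:pass} with $W=S$, and by (1), we get $d(z_i,z_{i+1})\prec\ex(z_i,z_{i+1})\prec\ex(a,b)\prec_\theta\ex(x,y)$. Now sum over $i$.
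\end{proof}

\subsection{Gates}

Fix $x,y\in\calX$. The \emph{gate} to their hull, and the distance to the gate, are
\[
\gate(z)=\med(x,y,z),\qquad\Delta(z)=d(z,\gate(z)).
\]
For each $U$, the point $\pi_U\gate(z)$ is uniformly close to a nearest point of $[x,y]_U$ to $\pi_U(z)$. Hence
\begin{equation}\label{eq:gate Lip}
d_U(\gate(z),\gate(z'))\le d_U(z,z')+C\qquad\text{for all }U.
\end{equation}
By Lemma \ref{lem:compare}(1), the maps $\gate$ and $\Delta$ are uniformly coarsely Lipschitz, and $\Delta(a)\prec_\theta1$ if $a$ is $\theta$-between $x$ and $y$.

The following contraction property goes back to Behrstock \cite{Beh} and \cite{ABD}. We include the short proof, since we need it with no assumption on $x$ and $y$.

\begin{lemma}\label{lem:contraction}
There is a uniform $K$ such that $d_S(\gate(z),\gate(z'))>K$ implies $\Delta(z)\le Kd(z,z')$.
\end{lemma}

\begin{proof}
Suppose that $d_S(\gate(z),\gate(z'))$ is large. After possibly exchanging $x$ and $y$, the point $\pi_S\gate(z)$ is the one nearer to $\pi_S(x)$. By hyperbolicity, $[z,z']_S$ passes uniformly close to $[x,y]_S$, and $[x,z]_S$ is more than $2E$ from $[y,z']_S$. By (H3), each $U\ne S$ satisfies $d_U(x,z)\le E$ or $d_U(y,z')\le E$. So $[z,z']_U$ comes uniformly close to $[x,y]_U$ for every $U$, which gives $d_U(z,\gate(z))\le d_U(z,z')+C$. By Lemma \ref{lem:compare}(1), $\Delta(z)\prec d(z,z')$. Finally, $d(z,z')\ge1$ when $K$ is large, by \eqref{eq:gate Lip}, so the additive error can be absorbed.
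\end{proof}

\begin{corollary}\label{cor:speed}
If $\beta:[s,t]\to\calX$ is an $L$-quasi-geodesic along which $\Delta\ge r\ge1$, then
\[
d_S(\gate\beta(s),\gate\beta(t))\prec_L(t-s)/r .
\]
\end{corollary}

\begin{proof}
If $r\le2KL$, this follows from \eqref{eq:gate Lip}. Otherwise, cut $[s,t]$ into at most $1+2KL(t-s)/r$ intervals of length at most $r/(2KL)$. The endpoints of each are mapped less than $r/K$ apart, so their gates are at most $K$ apart in $\calC(S)$.
\end{proof}

\begin{lemma}\label{lem:stability}
Let $k=\ex(x,y)$, and let $\beta:[0,T]\to\calX$ be an $L$-quasi-geodesic with $\beta(0)=x$.
\begin{enumerate}
\item Each $t\in[0,T]$ satisfies $\Delta(\beta(t))\prec_Lk$ or $T-t\prec_L\Delta(\beta(T))$.
\item Suppose that $\beta(T)=y$. Then $\Delta(\beta(t))\prec_Lk$ for all $t$, and $d(\gate(z),\beta)\prec_Lk$ for all $z\in\calX$. Moreover, for all $s,t\in[0,T]$,
\begin{equation}\label{eq:time}
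|t-s|\prec_Lk\,\bigl(1+d_S(\gate\beta(s),\gate\beta(t))\bigr).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
All constants may depend on $L$. Write $\Delta(t)$ for $\Delta(\beta(t))$. If $M\ge1$ and $\Delta>Mk$ on $[s,s']$, then Corollary \ref{cor:speed} and Lemma \ref{lem:excursions}(4) give
\[
\frac{s'-s}{L}-L\le\Delta(s)+\Delta(s')+d(\gate\beta(s),\gate\beta(s'))\le\Delta(s)+\Delta(s')+C_0\Bigl(\frac{s'-s}{M}+k\Bigr),
\]
with $C_0\ge1$ independent of $M$. Take $M=2LC_0$, so that $s'-s\prec\Delta(s)+\Delta(s')+k$.

Suppose that $\Delta(t)>Mk$, and let $a\le b$ be the endpoints of the maximal interval containing $t$ on which $\Delta>Mk$. As $\Delta$ is coarsely Lipschitz and $\Delta(0)\prec1$, we have $\Delta(a)\prec k$, and thus $b-a\prec\Delta(b)+k$. If $b<T$ or $\Delta(T)\le k$, then $\Delta(b)\prec k$, so $b-a\prec k$ and $\Delta(t)\prec k$. Otherwise $T-t\le b-a\prec\Delta(T)$. This proves (1).

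If $\beta(T)=y$, then $\Delta(T)\prec1$, so both alternatives of (1) give $\Delta(t)\prec k$. Together with Lemma \ref{lem:excursions}(4), this yields \eqref{eq:time}. The path $\pi_S\gate\beta$ is coarsely Lipschitz, stays near $[x,y]_S$, and coarsely joins its endpoints. So for each $z$ there is $t$ with $d_S(\gate(z),\gate\beta(t))\prec1$. Lemma \ref{lem:excursions}(4) then gives $d(\gate(z),\beta(t))\prec k$.
\end{proof}

\subsection{Excursions versus the speed of the shadow}

For a quasi-geodesic $q:[0,T]\to\calX$, let $\per(q)$ be the least $p\ge1$ such that $|t-s|\le p\,(1+d_S(q(s),q(t)))$ for all $s,t\in[0,T]$. We can now prove the main estimate of the paper.

\begin{theorem}\label{thm:segments}
Every $L$-quasi-geodesic $q:[0,T]\to\calX$ from $x$ to $y$ satisfies $\per(q)\asymp_L\ex(x,y)$.
\end{theorem}

\begin{proof}
All constants may depend on $L$. Put $p=\per(q)$ and $k=\ex(x,y)$. The bound $p\prec k$ follows from \eqref{eq:time} and \eqref{eq:gate Lip}.

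For the other bound, we may assume that $k$ is large. Choose $U\ne S$ with $D_U(x,y)\ge k-2$, and put $\rho=\rho^U_S$. By Lemma \ref{lem:excursions}(2), $\rho$ is within $2E$ of a point $c\in[x,y]_S$.

We first find a short time interval in which $q$ crosses this excursion. By hyperbolicity, there is a uniform $K_1$ with the following property. If a nearest point of $[x,y]_S$ to $\pi_S(z)$ precedes $c$ by at least $K_1$, then $[x,z]_S$ is more than $2E$ from $\rho$. The nearest points to $\pi_Sq(\cdot)$ run coarsely continuously from one end of $[x,y]_S$ to the other. So there is a time $s$ with $d_S(\gate q(s),c)\prec1$ such that either $s=0$, or a nearest point to $\pi_Sq(s)$ precedes $c$ by at least $K_1$. In both cases $D_U(x,q(s))\prec1$. Symmetrically, there is a time $t$ with $d_S(\gate q(t),c)\prec1$ and $D_U(q(t),y)\prec1$. By the triangle inequality for $D_U$ and by \eqref{eq:time},
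\begin{equation}\label{eq:cross}
k\prec D_U(q(s),q(t))\qquad\text{and}\qquad|t-s|\prec k.
\end{equation}

Now let $r$ be a large parameter, and let $I$ be the interval with endpoints $s$ and $t$. Let $I_0\subset I$ be the smallest closed interval, possibly empty, which contains every $u\in I$ with $d_S(q(u),\rho)\le r$. By the definition of $p$, the length of $I_0$ is at most $p(1+2r)$. By Lemma \ref{lem:excursions}(1), the $D_U$-distance between the images of its endpoints is $\prec pr$.

The rest of $I$ consists of at most two intervals. If $r\ge r_0$ for a suitable $r_0=r_0(L)>4E$, we can cut their closures into $\prec k/r$ nondegenerate closed intervals in total, each with shadow of diameter at most $r/4$. Each of these shadows has a point more than $r$ from $\rho$. So a geodesic joining its endpoints stays at least $r/2>2E$ from $\rho$. By Lemma \ref{lem:excursions}(2), each such interval contributes $\prec1$ to $D_U(q(s),q(t))$. With \eqref{eq:cross}, we obtain
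\[
k\le C_1\,(pr+k/r)\qquad\text{for all }r\ge r_0,
\]
where $C_1$ does not depend on $r$. Taking $r=\max\{r_0,2C_1\}$ gives $k\le2C_1r\,p$.
\end{proof}

\section{Hierarchical characterizations of sublinear Morseness}\label{sec:char}

In this section, we prove item (1) of Theorem \ref{thm:main}. Since $\kappa$ is nondecreasing, \eqref{eq:persistent} says that $\per(q|_{[0,T]})\le C\kappa(T)$ for all $T$, while \eqref{eq:excursions} says that $\ex(\go,q(T))\le C\kappa(T)$ for all $T$. Thus the equivalence of (1b) and (1c) is immediate from Theorem \ref{thm:segments}. It remains to compare (1a) with (1c).

\subsection{Forward direction}

As in \cite{DT,DZ}, the idea is that a long excursion gives room for a long detour. Here the detour is as large as the whole excursion, and not only as large as one subsurface projection.

\begin{lemma}\label{lem:square}
Let $U\ne S$ be relevant for $(x,y)$. Then $a=\Phi_U(x,x)$ and $b=\Phi_U(y,x)$ are uniformly between $x$ and $y$. Moreover, for some $\ell\asymp D_U(x,y)$ there is a uniform quasi-isometric embedding $F:[0,\ell]^2\to\calX$ with $F(0,0)$ and $F(\ell,0)$ uniformly close to $a$ and $b$.
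\end{lemma}

\begin{proof}
If $V\sqsubseteq U$ or $V\perp U$, then each of $\pi_V(a),\pi_V(b)$ is within $E$ of $\pi_V(x)$ or $\pi_V(y)$. Otherwise both are within $E$ of $\rho^U_V$, which is within $E$ of $[x,y]_V$ by (H2) or (H3). This proves the first claim.

Let $\eta:[0,\ell]\to\calX$ be an $E$-median path from $a$ to $b$. By Lemma \ref{lem:compare}(1), $\ell\asymp D_U(x,y)$. By (H8), there is an $E$-median path $\zeta$ from $a$ to a point $\Phi_U(x,w)$ whose domain contains $[0,\ell]$. The projection $\pi_V$ is coarsely constant along $\eta$ unless $V\sqsubseteq U$, and along $\zeta$ unless $V\perp U$. Put $F(u,v)=\Phi_U(\eta(u),\zeta(v))$. Comparing projections by means of (H7) and Lemma \ref{lem:compare}(1), we get
\[
d(F(u,v),F(u',v'))\asymp d(\eta(u),\eta(u'))+d(\zeta(v),\zeta(v')),
\]
as well as the statement about the two corners.
\end{proof}

\begin{proposition}\label{prop:forward}
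A weakly $\kappa$-Morse quasi-geodesic ray $q$ has $\kappa$-bounded excursions.
\end{proposition}

\begin{proof}
All constants may depend on $q$ and $\kappa$. Fix $T$, put $k=\kappa(T)$, and let $U\ne S$ be relevant for $(\go,q(T))$. Take $a,b,\ell,F$ from Lemma \ref{lem:square}. By Lemma \ref{lem:excursions}(3), it is enough to show that $\ell\prec k$, so assume that $\ell/k$ is large.

The image of $F$ consists of points of norm $\prec T$. By Lemma \ref{lem:compare}(2) and the weak Morse property, there are $a',b'\in q$ with $d(a,a'),d(b,b')\prec k$. The corners $(0,0)$ and $(\ell,0)$ divide the boundary $\Gamma$ of the square into two arcs. The image of either arc is uniformly close to a uniform quasi-geodesic $\gamma$ from $a$ to $b$. Apply Lemma \ref{lem:surgery} first at $a'$ and then at $b'$. As $\ell/k$ is large, the result is a uniform quasi-geodesic from $a'$ to $b'$ which contains all of $\gamma$, except for two end segments of diameter $\prec k$. By the weak Morse property, every point of $\gamma$ is at distance $\prec k$ from $q$.

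Hence there is a function $f:\Gamma\to[0,\infty)$ with $d(F(u),q(f(u)))\prec k$ for all $u\in\Gamma$. As $q$ is a quasi-geodesic, $|f(u)-f(u')|\prec k$ whenever $|u-u'|\le1$. Let $u^*$ be the point of $\Gamma$ opposite to $u$. The function $f(u)-f(u^*)$ changes sign when $u$ travels halfway around $\Gamma$, so $|f(u)-f(u^*)|\prec k$ for some $u$. For this point, $\ell\prec d(F(u),F(u^*))\prec k$.
\end{proof}

\subsection{Backwards direction}

Lemma \ref{lem:stability} gives errors of size $\kappa(T)$ on $[0,T]$. To obtain an error of size $\kappa(t)$ at time $t$, we apply it at all dyadic scales.

\begin{proposition}\label{prop:backward}
Let $q$ be a quasi-geodesic ray with $\kappa$-bounded excursions. For each $L$ there are $\epsilon(L)>0$ and $m(L)$ such that every $L$-quasi-geodesic ray $\beta$ and every $T$ satisfy
\[
d(\beta(T),q)\le\epsilon(L)\,T\quad\Longrightarrow\quad\beta([0,T/2])\subset\calN_\kappa(q,m(L)).
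\]
\end{proposition}

\begin{proof}
All constants may depend on $q$, $\kappa$ and $L$. Given $T$, let $q(T')$ be a nearest point of $q$ to $\beta(T)$, so that $T'\prec T$. Consider the gate for the pair $(\go,q(T'))$, and note that $\ex(\go,q(T'))\prec\kappa(T)$. We have $\Delta(\beta(T))\prec d(\beta(T),q)$. Lemma \ref{lem:stability}(2), applied to $q|_{[0,T']}$, gives $d(z,q)\prec\Delta(z)+\kappa(T)$ for all $z$. So by Lemma \ref{lem:stability}(1), there is $C_1\ge1$ such that for all $t\le T$,
\begin{equation}\label{eq:alternative}
d(\beta(t),q)\le C_1\kappa(T)\qquad\text{or}\qquad T-t\le C_1\bigl(d(\beta(T),q)+\kappa(T)\bigr).
\end{equation}

Put $\epsilon=1/(4C_1)$, and choose $T_0>0$ with $C_1\kappa(T)\le\epsilon T/2$ for all $T\ge T_0$. Call $T$ \emph{good} if $d(\beta(T),q)\le\epsilon T$. If $T\ge T_0$ is good, then the second alternative in \eqref{eq:alternative} fails for every $t\le T/2$. So the first holds for these $t$, and in particular $T/2$ is good.

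Let $T$ be good and $T_0\le t\le T/2$. Repeated halving gives a good time in $[2t,4t)$, so $d(\beta(t),q)\le4C_1\kappa(t)$. For $t\le T_0$, the distance $d(\beta(t),q)$ is bounded. Since $\kappa(t)\prec\kappa(\|\beta(t)\|)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
We have seen that (b) and (c) are equivalent, and (a) implies (c) by Proposition \ref{prop:forward}. Assume (c). Put $m_q(A,B)=\max\{L,m(L)\}$, where $L=\lceil\max\{1,A,B\}\rceil$. For given $r$ and $\kappa'$, only finitely many values of $L$ occur in Definition \ref{def:Morse}. If $\beta_R=\beta(T)$, then $T\ge R/L-1$. So for $R$ large in terms of $r$ and $\kappa'$, we have $\kappa'(R)\le\epsilon(L)T$ and $\beta|_r\subset\beta([0,T/2])$. Proposition \ref{prop:backward} now shows that $q$ is $\kappa$-Morse.
\end{proof}

\section{The injection into the boundary of the curve graph}\label{sec:injection}

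In this section, we prove items (2) and (3) of Theorem \ref{thm:main}, and Corollary \ref{cor:not embedding}.

\subsection{The image of the injection}\label{subsec:image}

We start by representing points of $\partial\calC(S)$ by rays. The argument is standard.

\begin{lemma}\label{lem:rays}
For each $\lambda\in\partial\calC(S)$ there is a Lipschitz median ray $h_\lambda$, with uniform constants, whose shadow converges to $\lambda$.
\end{lemma}

\begin{proof}
Take $x_n$ with $\pi_S(x_n)\to\lambda$, take $E$-median paths $h_n$ from $\go$ to $x_n$, and let $h_\lambda$ be the Lipschitz coarse limit of a subsequence. It is a uniform median ray, and $(h_\lambda(t)\mid\lambda)\ge d_S(\go,h_\lambda(t))-C$. As $d_S(\go,h_\lambda(t))$ is coarsely nondecreasing, we only have to show that it is unbounded. Given $j$, each $h_n$ with $n$ large has a point $a_n$ with $|d_S(\go,a_n)-j|\le C$. Lemma \ref{lem:level}, with $y=x_n$ and $z=x_N$ for a fixed large $N$, bounds $\|a_n\|$ independently of $n$. So the $a_n$ occur at bounded times, and the shadow of $h_\lambda$ reaches distance $j-C$ from $\pi_S(\go)$.
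\end{proof}

We fix any such family of rays $h_\lambda$. For $U\ne S$, we put
\[
D_U(\go,\lambda)=\limsup_{\pi_S(x)\to\lambda}D_U(\go,x).
\]
By Lemma \ref{lem:excursions}(2), $D_U(x,x')\prec1$ whenever $\pi_S(x)$ and $\pi_S(x')$ are close enough to $\lambda$. So $D_U(\go,\lambda)$ is finite, and up to a uniform additive error it can be computed along any one sequence. The next proposition contains item (2) of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:image}
For $\lambda\in\partial\calC(S)$, the following are equivalent:
\begin{enumerate}
\item $\lambda$ is in the image of $i_\kappa$;
\item there is $C$ such that $D_U(\go,\lambda)\le C\kappa(d(\go,P_U))$ for all $U\ne S$;
\item $h_\lambda$ is $\kappa$-Morse.
\end{enumerate}
In this case $h_\lambda$ represents $i_\kappa^{-1}(\lambda)$.
\end{proposition}

\begin{proof}
Theorem \ref{thm:DZ} shows that (3) implies (1) and the last sentence.

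Assume (2). If $U\ne S$ is relevant for $(\go,h_\lambda(t))$, then $\Phi_U(\go,\go)$ is uniformly between these two points by Lemma \ref{lem:square}, so $d(\go,P_U)\prec t$. By Lemma \ref{lem:excursions}(1), we have $D_U(\go,h_\lambda(t))\prec D_U(\go,\lambda)$, which is therefore at most a fixed multiple of $\kappa(t)$. By Lemma \ref{lem:excursions}(3), $h_\lambda$ has $\kappa$-bounded excursions. This gives (3).

Assume (1), and let $h$ be a $\kappa$-Morse median ray whose shadow converges to $\lambda$. Constants may now depend on $h$ and $\kappa$. Fix $U\ne S$, and put $r=d(\go,P_U)$ and $j=d_S(\go,\rho^U_S)$. By Lemma \ref{lem:excursions}(2), we may assume that $\rho^U_S$ is within $2E$ of $[\go,h(u)]_S$ for some $u$. Choose $z\in P_U$ with $\|z\|\le r+1$. By (H7), $(z\mid h(u))\ge j-C$. Let $K$ be as in Lemma \ref{lem:level}. Choose $s\le u$ with $d_S(\go,h(s))\ge j-C$ such that either $s=0$ or $d_S(\go,h(s))+K\le(z\mid h(u))$. That lemma gives $s\prec r$.

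Put $t=\max\{2s,t_0\}$. By \eqref{eq:persistent}, $d_S(h(s),h(t))\ge t/(2C\kappa(t))-1$. So for a large $t_0$, independent of $U$, we have $(h(t)\mid h(t'))>j+2E$ for all $t'\ge t$. Then $[h(t),h(t')]_S$ is more than $2E$ from $\rho^U_S$. By Lemma \ref{lem:excursions}(2) and \eqref{eq:excursions},
\[
D_U(\go,\lambda)\prec D_U(\go,h(t))\prec\kappa(t)\prec\kappa(r).\qedhere
\]
\end{proof}

\subsection{A criterion for convergence}

We first restate the topology of $\partial_\kappa\calX$ without Morse gauges.

\begin{lemma}\label{lem:convergence}
We have $\xi_n\to\xi$ in $\partial_\kappa\calX$ if and only if the following holds. For every $L$, and every choice of $L$-quasi-geodesic rays $\beta_n\in\xi_n$ for infinitely many $n$, every coarse limit of the $\beta_n$ lies in $\xi$.
\end{lemma}

\begin{proof}
Suppose that $\xi_n\to\xi$, and let $q\in\xi$. For each large $r$, we have $\beta_n|_r\subset\calN_\kappa(q,m_q(L,L))$ for all large $n$. So a coarse limit lies in a $\kappa$-neighborhood of $q$.

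Suppose that $\xi_n\not\to\xi$. Then there are $q\in\xi$, $r>0$ and, for infinitely many $n$, an $(A_n,B_n)$-quasi-geodesic ray $\beta_n\in\xi_n$ with
\[
m_q(A_n,B_n)\le r/(2\kappa(r))\qquad\text{and}\qquad\beta_n|_r\not\subset\calN_\kappa(q,m_q(A_n,B_n)).
\]
The constants $A_n,B_n$ are bounded, so a subsequence has a coarse limit $\beta$. If $\beta\in\xi$, then there is $m\ge1$ such that, for each $R$, we have $d((\beta_n)_R,q)\le m\kappa(R)$ for all large $n$ in this subsequence. This contradicts Definition \ref{def:Morse} with $\kappa'=m\kappa$.
\end{proof}

Next we need a gate to the hull of $h_\lambda$. Fix a non-principal ultrafilter $\omega$ on $\mathbb N$, and put
\[
\gate_\lambda(z)=\lim_\omega\med(\go,h_\lambda(n),z),\qquad\Delta_\lambda(z)=d(z,\gate_\lambda(z)).
\]
The limit exists because $\calX$ is proper and these medians have norm $\prec\|z\|$. The point $\gate_\lambda(z)$ is uniformly between $\go$ and $h_\lambda(n)$ for arbitrarily large $n$. Passing to the limit also gives
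\[
|d_S(\go,\gate_\lambda(z))-(z\mid\lambda)|\prec1,\qquad\Delta_\lambda(z)\prec d(z,h_\lambda),
\]
as well as \eqref{eq:gate Lip} and Lemma \ref{lem:contraction} for $\gate_\lambda$, with larger uniform constants. So Corollary \ref{cor:speed} holds for $\gate_\lambda$. Suppose that $\beta$ is an $L$-quasi-geodesic and that $\Delta_\lambda(\beta(t))\ge ct\ge1$ on $[t_1,t_2]$. Applying that corollary on dyadic intervals, we get
\begin{equation}\label{eq:log}
(\beta(t_2)\mid\lambda)\le(\beta(t_1)\mid\lambda)+C(L,c)\bigl(1+\log(t_2/t_1)\bigr).
\end{equation}

The next lemma says that if $h_\lambda$ makes progress faster than a large multiple of the logarithm, then a quasi-geodesic which falls behind a logarithmic pace cannot return to it.

\begin{lemma}\label{lem:escape}
For each $L$ there is $N_0\ge1$ such that, for all $N\ge N_0$ and all $t_*$, there is $t_0=t_0(L,N,t_*)$ with the following property. Suppose that $d_S(\go,h_\lambda(t))\ge5N\log t$ for all $t\ge t_*$, and that $\beta$ is an $L$-quasi-geodesic ray with $\liminf_{t\to\infty}d(\beta(t),h_\lambda)/t=0$. Then $(\beta(t)\mid\lambda)>N\log t$ for all $t\ge t_0$.
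\end{lemma}

\begin{proof}
Take $N_0\ge C(L,1/(2L))$ from \eqref{eq:log}, and write $j(t)=(\beta(t)\mid\lambda)$. We claim that if $t_0$ is large, then for $t\ge t_0$,
\begin{equation}\label{eq:behind}
j(t)\le2N\log t\quad\Longrightarrow\quad\Delta_\lambda(\beta(t))\ge t/(2L).
\end{equation}
Indeed, $a=\gate_\lambda\beta(t)$ is uniformly between $\go$ and $h_\lambda(n)$ for some $n\ge\sqrt t$. We have $d_S(\go,a)\le2N\log t+C$, whereas $(h_\lambda(n)\mid h_\lambda(\sqrt t))\ge\frac52N\log t-C$. Lemma \ref{lem:level} gives $\|a\|\prec\sqrt t$. Since $\|\beta(t)\|\ge t/L-L$, the claim follows.

Suppose that $j(t_1)\le N\log t_1$ for some $t_1\ge t_0$. If $j(t)\le2N\log t$ on an interval $[t_1,t_2]$, then \eqref{eq:behind} and \eqref{eq:log} give $j(t_2)\le N\log t_2+N_0$. As $j$ is coarsely Lipschitz and $t_0$ is large, $j(t)\le2N\log t$ then holds on $[t_1,t_2+1]$. By induction, it holds for all $t\ge t_1$. So \eqref{eq:behind} gives $t\prec_Ld(\beta(t),h_\lambda)$ for these $t$, contrary to the assumption on $\beta$.
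\end{proof}

If $h_\lambda$ is $\kappa$-Morse, then $d_S(h_\lambda(t),h_\lambda(2t))\to\infty$ by \eqref{eq:persistent}. Since $h_\lambda$ is median, it follows that $d_S(\go,h_\lambda(2t))-d_S(\go,h_\lambda(t))\to\infty$, and hence that
\begin{equation}\label{eq:superlog}
d_S(\go,h_\lambda(t))/\log t\to\infty.
\end{equation}
So the second condition in \eqref{eq:criterion} only asks for uniformity in $n$. Combining \eqref{eq:superlog} with Lemma \ref{lem:escape}, we obtain the following.

\begin{corollary}\label{cor:all shadows}
The shadow of every quasi-geodesic ray in $\xi\in\partial_\kappa\calX$ converges to $i_\kappa(\xi)$.
\end{corollary}

We can now prove the first half of item (3) of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:sufficient}
If \eqref{eq:criterion} holds, then $\xi_n\to\xi$.
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:convergence}. Let $\beta$ be a coarse limit of $L$-quasi-geodesic rays $\beta_n\in\xi_n$. For each $N\ge N_0$, Lemma \ref{lem:escape} provides $t_0$, independent of $n$, such that $(\beta_n(t)\mid\lambda_n)>N\log t$ for $t\ge t_0$. Fix $t$ and let $n\to\infty$. Since $(\lambda_n\mid\lambda)\to\infty$, we get $(\beta(t)\mid\lambda)\ge N\log t-C$, with $C$ independent of $t$ and $N$. Thus $(\beta(t)\mid\lambda)/\log t\to\infty$, and \eqref{eq:log} forces $\liminf\Delta_\lambda(\beta(t))/t=0$.

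The norm of $\gate_\lambda\beta(t)$ is $O(t)$. By Lemma \ref{lem:compare}(2), this point lies on a uniform quasi-geodesic with endpoints on the $\kappa$-Morse ray $h_\lambda$, so it is within $O(\kappa(t))$ of $h_\lambda$. Therefore $\liminf d(\beta(t),h_\lambda)/t=0$. By Proposition \ref{prop:backward}, $\beta$ lies in a $\kappa$-neighborhood of $h_\lambda$. That is, $\beta\in\xi$.
\end{proof}

\subsection{Spirals in the mapping class group}

To prove the converse, we construct quasi-geodesics whose shadows wait for a long time and then catch up at a logarithmic rate. Quasi-geodesics winding through chains of flats in the Croke--Kleiner group are used in \cite{IM,QR2}. The following lemma, which holds in any proper geodesic space, saves us from checking that our spirals are quasi-geodesics.

\begin{lemma}\label{lem:straighten}
Let $A\ge1$, and let $\sigma:[0,\infty)\to\calX$ be a $1$-Lipschitz path from $\go$ with $t\le A(\|\sigma(t)\|+1)$ for all $t$. Then there is a $2A$-quasi-geodesic ray $\beta$ such that $\beta([u,2A(u+1)])$ meets $\sigma$ for every $u\ge0$.
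\end{lemma}

\begin{proof}
Let $d'(x,y)$ be the infimal cost of a finite chain of steps from $x$ to $y$. Here a step from $z$ to $z'$ costs $2A\,d(z,z')$, and a step from $\sigma(s)$ to $\sigma(t)$ may instead be taken at cost $|t-s|$. Then $d'$ is a length metric with $d\le d'\le2Ad$, so it is proper and geodesic. The image of $\sigma$ is closed, and $d'$ agrees locally with $2Ad$ on its complement.

Let $\beta_T$ be a unit speed $d'$-geodesic from $\go$ to $\sigma(T)$. Let $z=\beta_T(u)$, and let $z'=\beta_T(u')=\sigma(t)$ be the first point of $\beta_T$ on $\sigma$ with $u'\ge u$. Then
\[
2A\,d(z,z')\le u'-u\le u'=d'(\go,z')\le t\le A(\|z'\|+1).
\]
It follows that $\|z'\|\le2\|z\|+1\le2u+1$, and so $u'\le2A(u+1)$. Now take for $\beta$ a locally uniform limit of a sequence $\beta_T$ with $T\to\infty$.
\end{proof}

For the rest of this section, $\calX$ is the marking graph of $S$ \cite{MM2}, which we use as the model of $\Mod(S)$.

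\begin{lemma}\label{lem:thick}
Let $x,y\in\calX$ and $r\ge1$.
\begin{enumerate}
\item If $\|x\|\le r$, then there is $x'$ with $\|x'\|=r$ and $d_S(x,x')\prec1$.
\item If $\|x\|,\|y\|\in[r,2r]$ and $d_S(x,y)\le K$, then $x$ and $y$ are joined by a path of length $\prec_Kr$, all of whose points $z$ satisfy $r\prec_K\|z\|$ and $d_S(x,z)\prec_K1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Twisting about a base curve of a marking gives an unbounded path along which the base does not change. This proves (1).

For (2), we may assume that $x$ and $y$ are vertices. Let $Q(\alpha)$ be the set of markings whose base contains the curve $\alpha$. A resolution of a hierarchy from $x$ to $y$ gives a path of length $\prec d(x,y)$, which advances one step at a time along the main geodesic \cite[Section 5 and Theorem 6.10]{MM2}. So there are a geodesic $\alpha_0,\dots,\alpha_n$ in $\calC(S)$, with $x\in Q(\alpha_0)$ and $y\in Q(\alpha_n)$, and markings $z_i\in Q(\alpha_i)\cap Q(\alpha_{i+1})$ with $\|z_i\|\prec r$. After twisting $z_i$ about $\alpha_i$, we may also assume that $\|z_i\|\ge r$. As $n\prec K$, it suffices to join two points of one set $Q(\alpha)$, both of norm $\asymp r$, by a path of length $\prec r$ which stays near $Q(\alpha)$ and has norm $\asymp r$ throughout.

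By \cite[Lemma 2.1]{BM}, there is a uniform quasi-isometry $f:Y_1\times Y_2\to Q(\alpha)$, where $Y_1$ is a line and $Y_2$ is the product of the marking graphs of the components of $S-\alpha$. Both factors are unbounded, because $S$ has complexity at least two. Choose $p=(p_1,p_2)$ minimizing $\|f(p)\|$. Then $d(f(u),f(p))\le2\|f(u)\|$ for all $u$, so
\[
\|f(u)\|\asymp\|f(p)\|+d(u_1,p_1)+d(u_2,p_2).
\]
Fix $v$ with $d(v_1,p_1)=d(v_2,p_2)=r$. Let $u$ satisfy $\|f(u)\|\asymp r$, say with $d(u_1,p_1)\le d(u_2,p_2)$. Move the first coordinate along a geodesic from $u_1$ to $v_1$, and then the second from $u_2$ to $v_2$. This path has length $\prec r$, and the right-hand side above is $\asymp r$ along it. So any two such points $u$ can be joined through $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
By Proposition \ref{prop:sufficient} and the continuity of $i_\kappa$, it remains to show that $\xi_n\not\to\xi$ if the second condition in \eqref{eq:criterion} fails. In that case, \eqref{eq:superlog} lets us pass to a subsequence for which $d_S(\go,h_{\lambda_n}(t_n))/\log t_n$ is bounded, for some times $t_n\to\infty$. All constants below are independent of $n$.

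Fix a large $n$ and put $h=h_{\lambda_n}$. Let $a_i$ be the first point of $h$ with norm $2^i$, and let $s_i=d_S(\go,a_i)$. Put $N=N_n=\lfloor\log_2\|h(t_n)\|\rfloor$. Then $N_n\to\infty$, and $s_N\le MN$ for a constant $M\ge1$. Choose $I\in\{0,\dots,N\}$ minimizing $s_I-2MI$, and put
\[
l_i=\max\{0,\ s_I-2M(I-i)\}\qquad(0\le i\le I).
\]
Then $l_i\le s_i$, $l_I=s_I$ and $0\le l_{i+1}-l_i\le2M$. Since $s_I-2MI\le-MN$, we also have $I\ge N/2$, and $l_i=0$ for $i\le N/2$.

As $l_i\le s_i$, the part of $h$ up to $a_i$ contains a point $x_i$ with $|d_S(\go,x_i)-l_i|\prec1$. Lemma \ref{lem:thick}(1) gives $y_i$ with $\|y_i\|=2^i$ and $d_S(x_i,y_i)\prec1$. We take $y_I=x_I=a_I$. Since $h$ is median, $d_S(y_i,y_{i+1})\prec M$. Let $\sigma_n$ be the path which follows a geodesic from $\go$ to $y_0$, joins each $y_i$ to $y_{i+1}$ as in Lemma \ref{lem:thick}(2), and follows $h$ from $a_I$ onwards. When parametrized by arc length, it satisfies the hypothesis of Lemma \ref{lem:straighten} for a constant $A$. Moreover, there are a constant $B$ and radii $r_n\asymp2^{N_n/2}$ such that every point $z\in\sigma_n$ with $\|z\|\le r_n$ has $d_S(\go,z)\le B$.

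Let $\beta_n$ be the $2A$-quasi-geodesic ray provided by Lemma \ref{lem:straighten}. It meets $h_{\lambda_n}$ at arbitrarily large times, so $\beta_n\in\xi_n$ by the weak Morse property. For each $u$ and all large $n$, the segment $\beta_n([u,2A(u+1)])$ contains a point $z$ with $d_S(\go,z)\le B$. So if $\beta$ is a coarse limit of a subsequence, then its shadow returns to a bounded set at arbitrarily large times. By Theorem \ref{thm:main}(1), $\beta$ is not $\kappa$-Morse. By Lemma \ref{lem:convergence}, $\xi_n\not\to\xi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:not embedding}]
Let $\lambda=i_\kappa(\xi)$, and let $\alpha_n$ be a base curve of a marking nearest to $h_\lambda(n)$. Put $j_n=d_S(\go,\alpha_n)$ and $\xi_n=T_{\alpha_n}^{N_n}\xi$, where $T_\alpha$ is the Dehn twist about $\alpha$. Then $\lambda_n=T_{\alpha_n}^{N_n}\lambda$ by equivariance. By (H3), the markings whose shadows are close to $\lambda$ project to a bounded subset of the annular curve graph of $\alpha_n$. So if $N_n$ is large enough, then $d_{\alpha_n}(\go,h_{\lambda_n}(u))\ge N_n/2$ for all large $u$.

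We apply (H3) twice more. First, $\alpha_n$ is close to $[\go,h_{\lambda_n}(u)]_S$. So $(\lambda_n\mid\lambda)\ge j_n-C$, and $\lambda_n\to\lambda$. Second, if $d_S(\go,h_{\lambda_n}(t))\ge j_n+C$, then $d_{\alpha_n}(\go,h_{\lambda_n}(t))\ge N_n/2-E$, and so $N_n\prec t$. Put $t_n=\sqrt{N_n}$. If $N_n$ grows fast enough, it follows that $d_S(\go,h_{\lambda_n}(t_n))\le j_n+C\le\log t_n$. Thus \eqref{eq:criterion} fails, and $\xi_n\not\to\xi$.
\end{proof}

\section{Sublinearly Morse Teichm\"uller geodesics}\label{sec:Teich}

In this section, $\calX=\Teich(S)$ has the Teichm\"uller metric, and $\pi_S$ sends a surface to one of its shortest curves. We prove Theorems \ref{thm:same lamination} and \ref{thm:UE}.

\subsection{Background and supporting statements}

We identify measured foliations with measured laminations, and write $i(\cdot,\cdot)$ for intersection number. Two measured laminations $\mu,\nu$ which jointly fill $S$ are the vertical and horizontal foliations of a quadratic differential of area $i(\mu,\nu)$ \cite{GM}. The flat length of a curve $\alpha$ then lies between $\frac12(i(\alpha,\mu)+i(\alpha,\nu))$ and $i(\alpha,\mu)+i(\alpha,\nu)$. A Teichm\"uller ray $\gamma$ is given by the pairs $(e^t\mu,e^{-t}\nu)$, where $i(\mu,\nu)=1$. We put
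\[
\ell_t(\alpha)=e^ti(\alpha,\mu)+e^{-t}i(\alpha,\nu).
\]
We use three known results.
\begin{enumerate}
\item[(T1)] \cite[Section 5]{MM1} The curve $\pi_S\gamma(t)$ has uniformly bounded $\ell_t$-length. If $\ell_t(\alpha)\le D$, then $d_S(\alpha,\gamma(t))\prec_D1$.
\item[(T2)] \cite{Kla} The boundary $\partial\calC(S)$ is the space of minimal filling laminations. If a sequence of curves converges to $\lambda\in\partial\calC(S)$, then each of its accumulation points in $\mathcal{PML}(S)$ is supported on $\lambda$.
\item[(T3)] \cite[Theorem 1.2]{Smi} Let $\sys(t)$ be the infimum of the flat lengths of essential, nonperipheral simple closed curves at time $t$. If $\int_0^\infty\sys(t)^2\,dt=\infty$, then $\mu$ is uniquely ergodic.
\end{enumerate}
In \cite{Smi}, punctures which are not poles are filled in before the systole is measured. This cannot decrease the systole, so (T3) follows as stated.

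\begin{lemma}\label{lem:support}
If the shadow of $\gamma$ converges to $\lambda\in\partial\calC(S)$, then $\mu$ is supported on $\lambda$.
\end{lemma}

\begin{proof}
By (T1), $i(\pi_S\gamma(t),\mu)\to0$. By (T2), $\mu$ therefore has zero intersection number with a nonzero measure supported on $\lambda$. Since $\lambda$ is minimal and filling, the lemma follows.
\end{proof}

\subsection{Rays with a common ending lamination}

The idea is to find a curve which is short on both rays at the same time, by adding their vertical measures.

\begin{proof}[Proof of Theorem \ref{thm:same lamination}]
Let $\gamma,\gamma'$ be given by $(\mu,\nu)$ and $(\mu',\nu')$, with length functions $\ell_t$ and $\ell'_t$. Constants may depend on the two rays. By Lemma \ref{lem:support}, $\mu$ and $\mu'$ have the same support. So $\mu+\mu'$ is a measured lamination, and it jointly fills $S$ with $\nu$. Rescale this pair to unit area and apply (T1). For each $t\ge0$, we obtain a curve $\alpha_t$ with
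\[
e^t\bigl(i(\alpha_t,\mu)+i(\alpha_t,\mu')\bigr)+e^{-t}i(\alpha_t,\nu)\le C_1 .
\]
In particular, $\ell_t(\alpha_t)\le C_1$. By compactness of $\mathcal{PML}(S)$, there is $C_2$ with $i(\cdot,\nu')\le C_2(i(\cdot,\mu)+i(\cdot,\nu))$. Hence $e^{-t}i(\alpha_t,\nu')\le C_2\ell_t(\alpha_t)$, and so $\ell'_t(\alpha_t)\le C_1+C_1C_2$. By (T1), $d_S(\gamma(t),\gamma'(t))$ is bounded.

It follows that \eqref{eq:persistent} holds for $\gamma$ if and only if it holds for $\gamma'$. Now apply Theorem \ref{thm:main}(1) to each ray, with its initial point as basepoint.
\end{proof}

\subsection{A logarithmic example on every surface}

The goal of this subsection is the following statement.

\begin{proposition}\label{prop:example}
There is a non-uniquely ergodic lamination $\lambda\in\partial\calC(S)$ such that, for some $C$, we have $D_U(\go,\lambda)\le C\log(2+d(\go,P_U))$ for all $U\ne S$.
\end{proposition}

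By Bowditch \cite[Theorem 1.4]{Bow}, some pseudo-Anosov mapping class $\phi$ preserves a bi-infinite geodesic $(c_j)_{j\in\mathbb Z}$ in $\calC(S)$, say with $\phi(c_j)=c_{j+n}$ for some $n\ge1$. The numbers $b_j=i(c_j,c_{j+2})$ are positive and periodic. Lengths of curves grow at most exponentially under iteration of $\phi$, so there is $A\ge1$ with $i(c_j,c_k)\le A^{|j-k|}$ for all $j,k$.

Let $N\ge30A^3$ be a large common multiple of the $b_j$. Put $f_0=\mathrm{id}$, and for $k\ge1$ put
\[
s_k=Nk^2,\qquad r_k=\frac{s_ks_{k+1}}{b_k},\qquad f_k=T_{c_1}^{r_1}T_{c_2}^{r_2}\cdots T_{c_k}^{r_k},\qquad\alpha_k=f_k(c_k).
\]
Note that $r_k$ is an integer with $N\le r_k\le N^2(k+1)^4$. The twists about $c_{k-1}$, $c_k$ and $c_{k+1}$ fix $c_k$, so
\begin{equation}\label{eq:window}
\alpha_k=f_j(c_k)\qquad\text{whenever }j\ge0\text{ and }k-2\le j\le k+1 .
\end{equation}

The first step is a familiar local-to-global argument; compare \cite{Man,LLR}.

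\begin{lemma}\label{lem:quasigeodesic}
If $N$ is large enough, then $(\alpha_k)$ is a quasi-geodesic ray in $\calC(S)$.
\end{lemma}

\begin{proof}
By \eqref{eq:window}, $f_{k+1}$ maps $c_k,\dots,c_{k+3}$ to $\alpha_k,\dots,\alpha_{k+3}$. So $(\alpha_k)$ is a path in $\calC(S)$, the curves $\alpha_k,\alpha_{k+2}$ cross, and the curves $\alpha_k,\alpha_{k+3}$ fill. Write $d_\alpha$ for the annular projection distance. For $k\ge3$, \eqref{eq:window} and periodicity give
\[
d_{\alpha_k}(\alpha_{k-2},\alpha_{k+2})=d_{c_k}\bigl(c_{k-2},T_{c_k}^{r_k}c_{k+2}\bigr)\ge r_k-C,
\]
with $C$ independent of $N$.

There is a constant $E_0$ with the following three properties. Two disjoint curves which cross $\alpha$ are at $d_\alpha$-distance at most $E_0$. The same is true of the endpoints of a geodesic all of whose vertices cross $\alpha$ \cite[Theorem 3.1]{MM2}. Three pairwise crossing curves satisfy $\min\{d_\alpha(\beta,\delta),d_\beta(\alpha,\delta)\}\le E_0$ \cite[Theorem 4.3]{Beh}.

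Put $\delta_m=\alpha_{3m}$. If $N$ is large, then $d_{\delta_m}(\delta_{m-1},\delta_{m+1})>4E_0$ for all $m\ge2$. We claim that for $a<m$, the curve $\delta_a$ crosses $\delta_m$, and $d_{\delta_m}(\delta_a,\delta_{m-1})\le E_0$. This is clear for $m=a+1$. If it holds for $m$, then $d_{\delta_m}(\delta_a,\delta_{m+1})>3E_0$. So $\delta_a$ crosses $\delta_{m+1}$ and $d_{\delta_{m+1}}(\delta_a,\delta_m)\le E_0$, which proves the claim. Combining it with the symmetric statement, we get
\[
d_{\delta_m}(\delta_a,\delta_b)>2E_0\qquad\text{for all }a<m<b .
\]
So a geodesic from $\delta_a$ to $\delta_b$ has, for each such $m$, a vertex $v_m$ disjoint from $\delta_m$. Suppose that $v_m=v_{m'}$ with $m<m'$. Since $\delta_m$ and $\delta_{m+1}$ fill, $v_m$ crosses $\delta_{m+1}$. Hence $m'>m+1$ and $d_{\delta_{m+1}}(\delta_m,\delta_{m'})\le2E_0$, which is a contradiction. Thus the $v_m$ are distinct, and $d_S(\delta_a,\delta_b)\ge b-a-2$.
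\end{proof}

Fix such an $N$, and let $\lambda\in\partial\calC(S)$ be the limit of the $\alpha_k$.

\begin{lemma}\label{lem:NUE}
The lamination $\lambda$ is not uniquely ergodic.
\end{lemma}

\begin{proof}
Let $c$ be $c_0$ or $c_3$. Put $x_k=i(c,\alpha_k)$ and $y_{j,k}=i(f_j^{-1}c,c_k)$. The standard inequality $|i(T_a^r(b),b')-|r|\,i(a,b)\,i(a,b')|\le i(b,b')$ \cite[Proposition 3.4]{FM} gives
\[
\bigl|y_{j,k}-r_jx_j\,i(c_j,c_k)\bigr|\le y_{j-1,k}\qquad(j\ge1).
\]
For $k\ge3$, we have $x_k=y_{k-2,k}$ by \eqref{eq:window}, and therefore
\[
|x_k-r_{k-2}b_{k-2}x_{k-2}|\le y_{k-3,k}\le A^k+\sum_{j=1}^{k-3}r_jx_jA^{k-j}.
\]
Put $w_k=s_1\cdots s_{k-1}$, with $w_1=1$, and $u_k=x_k/w_k$. Our choice of $r_j$ gives $w_{j+2}=r_jb_jw_j$, so $r_jx_j\le w_{j+2}u_j$. Dividing by $w_k$, we get
\[
|u_k-u_{k-2}|\le\frac{A^k}{w_k}+\sum_{j=1}^{k-3}A^{k-j}\,\frac{w_{j+2}}{w_k}\,u_j .
\]
The pair $(u_1,u_2)$ equals $(0,b_0/N)$ if $c=c_0$, and $(b_1,0)$ if $c=c_3$. In both cases $m(c)=\max\{u_1,u_2\}\ge1/N$. We also have $w_k\ge N^{k-1}(k-1)^2$, and $w_k/w_{j+2}\ge N^{k-j-2}(k-1)^2$ for $j\le k-3$. Summing a geometric series and using $N\ge30A^3$, we obtain
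\[
|u_k-u_{k-2}|\le\frac{3A^3}{N(k-1)^2}\max_{j<k}u_j\le\frac{1}{10(k-1)^2}\max_{j<k}u_j .
\]
Since $\sum_{k\ge3}(k-1)^{-2}<1$, it follows that $\sup_ku_k\le e^{1/10}m(c)\le2m(c)$, and then that
\[
\sum_{k\ge3}|u_k-u_{k-2}|\le m(c)/5 .
\]
So for $c=c_0$ we have $u_k\ge\frac45m(c)$ for even $k$, and $u_k\le\frac15m(c)$ for odd $k$. For $c=c_3$ the parities are exchanged.

Let $\mu_0$ and $\mu_1$ represent accumulation points in $\mathcal{PML}(S)$ of the $\alpha_k$ with $k$ even and with $k$ odd, respectively. By (T2), both are supported on $\lambda$, so they intersect every curve positively. Our estimates give
\[
\frac{i(c_0,\mu_0)}{i(c_3,\mu_0)}\ge4\,\frac{m(c_0)}{m(c_3)}>\frac14\,\frac{m(c_0)}{m(c_3)}\ge\frac{i(c_0,\mu_1)}{i(c_3,\mu_1)} .
\]
Hence $\mu_0$ and $\mu_1$ are not proportional.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
It remains to bound $D_U(\go,\lambda)$. Constants may depend on the construction, but not on $U$. Put $p_k=f_k\phi^{\lfloor k/n\rfloor}\go$ for $k\ge0$, and let $\bar k\in\{0,\dots,n-1\}$ be the residue of $k$. Then $d_S(p_k,\alpha_k)=d_S(\go,c_{\bar k})$ is bounded, so the points $\pi_S(p_k)$ form a quasi-geodesic from $\pi_S(\go)$ to $\lambda$. On a fixed Riemann surface, the $r$-th power of a given Dehn twist has a representative of dilatation $O(r^2)$. Hence
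\[
d(p_{k-1},p_k)\le d(\go,\phi\go)+d\bigl(\go,T_{c_{\bar k}}^{r_k}\go\bigr)\prec\log r_k\prec\log(k+1).
\]

Fix $U\ne S$, and choose $k$ minimizing $d_S(p_k,\rho^U_S)$. Then $k\prec d_S(\go,\rho^U_S)\prec d(\go,P_U)$. By stability of quasi-geodesics in $\calC(S)$, there is an integer $K$, independent of $U$, such that $\rho^U_S$ is more than $2E$ from $[p_{k+K},p_l]_S$ for all $l\ge k+K$, and also from $[\go,p_{k-K}]_S$ if $k\ge K$. By items (1) and (2) of Lemma \ref{lem:excursions},
\[
D_U(\go,\lambda)\prec d\bigl(p_{\max\{0,k-K\}},p_{k+K}\bigr)\prec\log(k+2)\prec\log(2+d(\go,P_U)).\qedhere
\]
\end{proof}

\subsection{Unique ergodicity}

We can now locate the threshold.

\begin{proof}[Proof of Theorem \ref{thm:UE}]
Suppose that $\liminf\kappa(t)/\log t>0$. Then $\log(2+t)\le C\kappa(t)$ for all $t$. By Theorem \ref{thm:main}(2), the non-uniquely ergodic lamination of Proposition \ref{prop:example} lies in the image of $i_\kappa$.

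Suppose instead that $\liminf\kappa(t)/\log t=0$, and let $\xi\in\partial_\kappa\Teich(S)$. This class contains a geodesic ray $\gamma$, which is a Teichm\"uller ray, say given by $(\mu,\nu)$. By Corollary \ref{cor:all shadows} and Lemma \ref{lem:support}, the support of $\mu$ is $i_\kappa(\xi)$. By Theorem \ref{thm:main}(1), $\gamma$ has a $\kappa$-persistent shadow.

Let $\alpha$ be a curve with $\ell_t(\alpha)=e^{-u}<1$. Then $\ell_{t+u}(\alpha)\le1$, so $d_S(\gamma(t),\gamma(t+u))\prec1$ by (T1). Thus \eqref{eq:persistent} gives
\[
u\le C\kappa(t+u)\le C\kappa(t)+C\kappa(u).
\]
As $\kappa$ is sublinear, we get $u\le C'\kappa(t)$, with $C'$ independent of $t$ and $\alpha$. Therefore $\sys(t)\ge\frac12e^{-C'\kappa(t)}$, and
\[
\int_0^T\sys(t)^2\,dt\ge\tfrac14\,Te^{-2C'\kappa(T)} .
\]
The right-hand side is at least $\frac14\sqrt T$ for arbitrarily large $T$. By (T3), $i_\kappa(\xi)$ is uniquely ergodic.
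\end{proof}

\end{document}
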